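\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\gt}{\tilde g}
\newcommand{\pr}{\partial_r}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{\textbf{Global Existence and Completeness for the Einstein-Klein-Gordon System with Small Finite-Energy Data in Dimensions $D\geq4$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the characteristic initial value problem for the spherically symmetric Einstein-Klein-Gordon system in $D\geq4$ dimensions. The scalar potential is any smooth function that vanishes at a local minimum, so a mass term is allowed. We prove that smooth data which are small in an energy norm with $\lceil D/2\rceil$ derivatives, and with no additional weight at infinity, have a unique global classical solution in Bondi coordinates. The norm stays small for all time. The proof combines a damping inequality at the center with a propagation estimate for incoming waves of high frequency, and it does not need the solution to decay in time. We also prove that the spacetime is future causally geodesically complete.
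\end{abstract}

\section{Introduction}

A basic question about Einstein's equations is whether a small disturbance of flat space can produce a singularity. The answer depends on the matter model and on the sense in which the disturbance is small.

The local Cauchy problem was solved by Choquet-Bruhat \cite{CB}. Christodoulou and Klainerman \cite{CK} proved the stability of Minkowski space in vacuum, and their decay assumptions were weakened by Bieri \cite{Bieri} and, down to the borderline rate, by Shen \cite{Shen}. Stability in the presence of a massive scalar field is due to LeFloch and Ma \cite{LM}, Wang \cite{Wang}, and Ionescu and Pausader \cite{IP}. These theorems measure the data in weighted norms. For the vacuum equations, the question of what happens in unweighted Sobolev spaces was raised by Luk and Moschidis \cite{LMo}; see the discussion in \cite{SW}.

More is known in spherical symmetry. For a massless field in four dimensions, Christodoulou proved global existence for small decaying data \cite{Chris1} and for data of small total variation \cite{Chris2}. Luk, Oh and Yang \cite{LOY} allowed infinite mass, and Shen and Wan \cite{SW} reached the sharp decay and regularity thresholds. Potentials of order $|\phi|^{p+1}$ were treated for $p\geq3$ by Chae \cite{Chae} and Wijayanto et al.\ \cite{WFAG}, and for $p>1+\sqrt2$ by Liu and Zhang \cite{LZ}. In $D\geq4$ dimensions, Wijayanto, Akbar and Gunara \cite{WAG} stated a global existence theorem for $p>D/2$ and pointwise decaying data, together with the completeness of the timelike lines $r=r_0$ outside a radius fixed by the final Bondi mass. A charged version appears in \cite{WAG2}. None of these spherically symmetric results allows a mass term, which is the case $p=1$.

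\subsection{Motivation and Challenges}

A massive field can be bound by its own gravity into long-lived oscillating states \cite{SS}. It may then return to the center many times, and one must ask whether its energy can drift to ever smaller scales. Okawa, Cardoso and Pani \cite{OCP} studied this question numerically and found no collapse at small amplitude. Our aim is to exclude such a drift using only the smallness of the energy and of finitely many derivatives.

Put $n=D-2$, $a=n/2$ and $k=\lceil a\rceil$. We use the Bondi metric
\begin{equation}\label{metric}
\mathrm ds^2=-g\gt\,\mathrm du^2-2g\,\mathrm du\,\mathrm dr+r^2\mathrm d\Omega^n,\qquad u\geq0,\quad r\geq0,
\end{equation}
where $\mathrm d\Omega^n$ is the unit sphere and $u$ is proper time at the center. After rescaling the scalar field, the field equations are
\begin{equation}\label{EKG}
R_{\mu\nu}-\tfrac12Rg_{\mu\nu}=n\Big[\partial_\mu\phi\,\partial_\nu\phi-g_{\mu\nu}\big(\tfrac12\partial_\alpha\phi\,\partial^\alpha\phi+U(\phi)\big)\Big],\qquad\Box\phi=U'(\phi).
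\end{equation}
Our $U$ corresponds to $-V$ in \cite{WAG}. We assume only that
\begin{equation}\label{U}
U\in C^\infty(\mathbb R),\qquad U(0)=0,\qquad U\geq0\ \text{near }0,
\end{equation}
and we write $m^2=U''(0)\geq0$. On an outgoing cone we measure the field by
\begin{equation}\label{N}
\cN(\phi)^2=\int_0^\infty\Big\{r^n\big(\phi_r^2+|U(\phi)|\big)+\omega\,(\pr^{k+1}\phi)^2\Big\}\dd r+\sup_{r\geq1}r^{n-1}\phi^2,
\end{equation}
where $\omega=\min\{r^n,r^{2k+1/3}\}$. This is small whenever $\phi$ is small in the Sobolev space $H^{k+1}(r^n\mathrm dr)$, and $r^n\mathrm dr$ is just the volume element. The order $k+1=\lceil D/2\rceil$ is the least integer above the scaling exponent $(D-1)/2$.

We prove in Theorems \ref{global} and \ref{complete} that smooth data with small $\cN$ have a unique global smooth solution, that $\cN$ stays comparable to its initial value from above, and that every future directed causal geodesic is complete. Compared with \cite{WAG}, the restriction $p>D/2$ is removed for smooth potentials, pointwise decay is replaced by \eqref{N}, and completeness holds throughout the spacetime. To our knowledge this is the first global result for $m>0$ with unweighted data, including in $D=4$.

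We do not prove decay in time, and for $D=4$, $U=0$ the result of \cite{SW} is sharper than ours. Powers $|\phi|^{p+1}$ that are not smooth are covered in a weaker form, for $p>7/3$ when $D=4$ and for $p\geq\lceil D/2\rceil-1$ when $D\geq5$; see the Remark after Theorem \ref{global}.

There are three difficulties. The first is the center. In the evolution equation of \cite{WAG}, the coefficient $\hat Rg/(D-2)-(D-2)\gt/2$ equals $(D-4)/2$ on Minkowski space. For $D>4$ it is therefore not small with the data, although it is estimated there as a small quantity. We take only the form of the equations from that paper. We keep the singular linear terms, differentiate $k$ times, and find that they produce damping in a weighted energy. The weights are in the spirit of Dafermos and Rodnianski \cite{DR}, and the differentiation formula for radial averages is that of \cite{LOY}. A related energy and bulk estimate for $D=4$, $U=0$ appears in \cite{SW}.

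The second difficulty is that slow massive waves need not leave a bounded region, so no local energy is known to be integrable in time. We control these waves by the mass function alone. Waves of high frequency along the outgoing cones move inward at nearly the speed of light. We follow them back to the initial cone inside a widening region, where decay in $r$ makes the errors integrable. Using decay in $r$ in place of decay in time goes back to \cite{LOY}, and the moving cutoff is modeled on the minimal velocity estimates of scattering theory \cite{HSS}.

The third difficulty occurs for $D=4$ and $m>0$, where the errors decay only like $1/r$. We gain a small power from a one-dimensional Strichartz estimate of the type in \cite{KPV}.

\subsection{Structure of the Paper}

Section \ref{sec2} reduces the system to one integro-differential equation and derives its differentiated forms. Section \ref{sec3} proves local existence and then global existence, and each theorem is stated after the lemmas it needs. Section \ref{sec4} proves completeness. Three longer estimates are carried out in the Appendix.

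\section{Higher Dimensional Einstein-Scalar System}\label{sec2}

\subsection{Einstein Equation}

The $\{rr\}$ and $\{ur\}$ components of \eqref{EKG} give
\begin{equation}\label{constraints}
g_r=r\phi_r^2\,g,\qquad\pr(r^{n-1}\gt)=(n-1)r^{n-2}g-2r^ngU(\phi).
\end{equation}
For $c>0$ define the average $A_cf(r)=\int_0^1\theta^{c-1}f(\theta r)\dd\theta$. It satisfies
\begin{equation}\label{A}
(r\pr+c)A_c=1,\qquad\pr A_c=A_{c+1}\pr .
\end{equation}
By Minkowski's inequality, $A_c$ is bounded on $L^2((0,\rho),r^{\beta-1}\mathrm dr)$ when $\beta<2c$. The solution of \eqref{constraints} with a regular center is
\begin{equation}\label{g}
g=\exp\int_0^rs\phi_s^2\dd s,\qquad\gt=A_{n-1}\big[(n-1)g-2r^2gU(\phi)\big].
\end{equation}
Let $\mu=1-\gt/g$, and let $M=\frac12r^{n-1}\mu$ be the mass function. Then \eqref{constraints} yields
\begin{equation}\label{Mr}
M_r=\tfrac12r^n\big[(1-\mu)\phi_r^2+2U\big],\qquad\text{that is,}\qquad M_r+r\phi_r^2M=r^n\big(\tfrac12\phi_r^2+U\big).
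\end{equation}
The $\{uu\}$ component of \eqref{EKG} becomes
\begin{equation}\label{Mu}
gM_u=r^n\phi_u(\gt\phi_r-\phi_u).
\end{equation}

\subsection{Equation of Motion}

The scalar equation reads
\begin{equation}\label{wave}
2(r\pr+a)\phi_u=r\pr(\gt\phi_r)+n\gt\phi_r-rgU'(\phi).
\end{equation}
Applying $A_a$, we obtain the main equation
\begin{equation}\label{main}
2\phi_u=\cF(\phi):=(1+aA_a)(\gt\phi_r)-A_a\big(rgU'(\phi)\big),
\end{equation}
with $g,\gt$ given by \eqref{g}. By a solution we mean a solution of \eqref{main} that is smooth in $(u,r)$ up to the boundary.

Such a solution satisfies all of \eqref{EKG}. Indeed, differentiating \eqref{Mr} in $u$ gives
\[
\pr(gM_u)=r^n\gt\phi_r\phi_{ur}+r^ngU'\phi_u .
\]
By \eqref{wave}, the right side of \eqref{Mu} has the same $r$-derivative, and both sides vanish at $r=0$. So \eqref{Mu} holds, and the angular components follow from the Bianchi identity. With $\cD=\partial_u-\frac12\gt\pr$, the derivative along incoming light rays, \eqref{Mr} and \eqref{Mu} give
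\begin{equation}\label{DM}
\cD M=-r^n\big[g^{-1}(\cD\phi)^2+\tfrac12\gt\,U\big].
\end{equation}

We need two differentiated forms of the equation. Near the center, let $j\geq1$, $P=\pr^{j+1}\phi$ and $c=a+j$. By \eqref{A},
\begin{align}
2P_u&=\pr^{j+1}\cF=\gt P_r+\frac ar(1-cA_c)P+\frac{\cR}r,\label{P}\\
\cR&=r[\pr^{j+1},\gt]\phi_r+(1-cA_c)\Big\{a(\gt-1)P+a[\pr^j,\gt]\phi_r-\pr^j(rgU')\Big\}.\label{R}
\end{align}
Away from the center, let $\psi=r^a\phi$ and $W(\phi)=U(\phi)-\frac12m^2\phi^2$. Then \eqref{wave} becomes
\begin{equation}\label{psi}
2\psi_{ur}=\pr(\gt\psi_r)-m^2g\psi-G,\qquad G=\Big(\frac{a(a-1)}{r^2}\gt+\frac ar\gt_r\Big)\psi+gr^aW'(\phi).
\end{equation}
Hence $w=\pr^k\psi$ and $Z=w_r$ satisfy
\begin{equation}\label{Z}
2Z_u=\gt Z_r-m^2gw+F,\qquad F=[\pr^{k+1},\gt]\psi_r-m^2[\pr^k,g]\psi-\pr^kG.
\end{equation}

\section{Existence of Classical Solution}\label{sec3}

For an integer $l\geq0$ put
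\[
j=k+l,\qquad\beta_l=2k+\tfrac13+l,\qquad\sigma_l=\tfrac13+\tfrac l2 .
\]
Then $n+\frac13\leq\beta_l<2c-1$, where $c=a+j$. On a bounded interval $[0,\rho]$ we use the norms
\[
\|f\|_l^2=\int_0^\rho r^{\beta_l}\big(f^2+(\pr^{j+1}f)^2\big)\dd r .
\]
Integrating inward from $r=\rho$ and using the Cauchy-Schwarz inequality, we get
\begin{equation}\label{embed}
|\pr^if|\leq C\|f\|_l\,r^{-(i-\sigma_l)_+},\qquad0\leq i\leq j .
\end{equation}
By \eqref{embed} and the Arzel\`a-Ascoli theorem, a set bounded in $\|\cdot\|_l$ is precompact in $\|\cdot\|_{l-1}$. The first lemma is the damping inequality.

\begin{lemma}\label{damp}
Let $n+\frac13\leq\beta<2c$, let $\zeta\geq0$ be smooth and nonincreasing on $[0,\rho]$, and let $f,h$ be smooth. Then
\begin{align*}
\int_0^\rho\zeta r^\beta f\Big\{\gt f_r+\frac ar(1-cA_c)f+\frac hr\Big\}\dd r\leq{}&-\frac1{12}\int_0^\rho\zeta r^{\beta-1}f^2\dd r\\
&+\frac12\big(\zeta\gt r^\beta f^2\big)\big|_{r=\rho}+\frac12\int_0^\rho|\zeta'\gt|r^\beta f^2\dd r\\
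&+C\int_0^\rho\zeta r^{\beta-1}\Big\{h^2+\big(|\gt-1|+|r\gt_r|\big)^2f^2\Big\}\dd r .
\end{align*}
\end{lemma}

\begin{proof}
Put $z=A_cf$, so that $f=rz_r+cz$. Then
\[
\int_0^\rho\zeta r^{\beta-1}fz\dd r=\tfrac12\big(\zeta r^\beta z^2\big)\big|_{r=\rho}+\int_0^\rho\Big[\big(c-\tfrac\beta2\big)\zeta-\tfrac12r\zeta'\Big]r^{\beta-1}z^2\dd r\geq0,
\]
so the nonlocal term can be dropped. Integrate $\gt ff_r$ by parts. The resulting coefficient of $\zeta r^{\beta-1}f^2$ is $a-\frac\beta2-\frac\beta2(\gt-1)-\frac12r\gt_r$, and $a-\frac\beta2\leq-\frac16$. Young's inequality gives the claim.
\end{proof}

The next lemma bounds the source. It is proved in Appendix \ref{app1}.

\begin{lemma}\label{source}
Let $\phi$ be smooth on $[0,\rho]$ with $\|\phi\|_{\max(l-1,0)}\leq K$. With $C=C(K,l,\rho)$ we have $|\cF|\leq Cr^{-2/3}$ and
\begin{gather}
|\gt-1|+|r\gt_r|\leq C\|\phi\|_0\,r^{2/3},\label{gt0}\\
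\|r^{-1/2}\cR\|_{L^2(r^{\beta_l})}+\|\pr^j\cF\|_{L^2(r^{\beta_l})}\leq C(1+\|\phi\|_l).\label{tame}
\end{gather}
For $l=0$, the functions $\gt,\ r^{2/3}\cF\in L^\infty$ and $r^{-1/2}\cR,\ \pr^k\cF\in L^2(r^{\beta_0})$ are Lipschitz in $\phi$ on bounded sets of $\|\cdot\|_0$, and
\begin{equation}\label{Rsmall}
\|r^{-1/2}\cR\|_{L^2(r^{\beta_0})}\leq C\Big(\|\phi\|_0^2+\sup_{r\leq\rho}\sum_{i=0}^k|r^i\pr^i\phi|\Big).
\end{equation}
\end{lemma}

\subsection{Local Existence}

We first solve \eqref{main} on a bounded interval.

\begin{lemma}\label{bounded}
For $\phi_0\in C^\infty[0,\rho]$ there is a solution on $[0,T]\times[0,\rho]$ with $\phi(0,\cdot)=\phi_0$. The time $T>0$ is uniform when $\|\phi_0\|_0$ is bounded and $\rho$ ranges over a compact subset of $(0,\infty)$. Two solutions on $\{0\leq u\leq T,\ 0\leq r\leq\rho-u\}$, $T<\rho$, with the same data coincide if one of them has $\gt\leq2$.
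\end{lemma}

\begin{proof}
We begin with uniqueness. Let $\phi,\hat\phi$ be two solutions, with $\gt\leq2$ for $\phi$, and take $l=0$. The difference $f=P-\hat P$ satisfies \eqref{P} with $\cR$ replaced by $\cR-\hat\cR+(\gt-\hat{\gt})r\hat P_r$. Apply Lemma \ref{damp} with $\zeta=1$. The boundary term is absorbed by the motion of the boundary, because $\gt\leq2$. The Lipschitz bounds of Lemma \ref{source} then give $\frac{\mathrm d}{\mathrm du}\|\phi-\hat\phi\|_0^2\leq C\|\phi-\hat\phi\|_0^2$, so $\phi=\hat\phi$.

For existence, extend $\phi_0$ smoothly to $[0,\rho+1]$ so that it vanishes near $\rho+1$ and $\|\phi_0\|_0$ grows by at most a fixed factor. Let $\chi$ be a smooth nonincreasing cutoff, equal to $1$ on $[0,\rho]$ and to $0$ near $\rho+1$. Since $\cF(\phi)(r)$ depends only on $\phi|_{[0,r]}$, it suffices to solve $2\phi_u=\chi\cF(\phi)$.

We work with functions whose derivatives of order at most $j$ vanish at $\rho+1$. On these, $(f,h)_l=\int r^{\beta_l}\pr^{j+1}f\,\pr^{j+1}h\dd r$ is an inner product equivalent to $\|\cdot\|_l$. Lemma \ref{damp} with $\zeta=\chi$ and Lemma \ref{source} give
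\begin{equation}\label{galerkin}
\big(\phi,\chi\cF(\phi)\big)_l\leq C\big(\|\phi\|_{\max(l-1,0)}\big)\big(1+\|\phi\|_l^2\big).
\end{equation}
Here the commutator $[\pr^{j+1},\chi]\cF$ is supported in $r\geq\rho$ and is controlled by the bounds for $\cF$ and $\pr^j\cF$. The uniqueness argument also applies to the cut-off equation, with $\zeta=\chi$ and no boundary term, for solutions of class $C^{k+3}$ in $r$.

Fix $l$ with $\sigma_l>k+3$. We use Galerkin's method, as in \cite{KL}, with basis functions $f$ whose derivatives $\pr^{j+1}f$ form a dense family in $C_c^\infty(0,\rho+1)$. By \eqref{galerkin}, the approximations are bounded in $\|\cdot\|_l$ on a common time interval. By \eqref{tame} and one integration by parts, their pairings with each basis function are uniformly Lipschitz in $u$. A subsequence therefore converges in $\|\cdot\|_{l-1}$, uniformly in $u$, and the limit solves the equation.

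The Gronwall bound that follows from \eqref{galerkin} passes to the limit. It shows that $\|\phi\|_l$ stays finite as long as $\|\phi\|_{l-1}$ is bounded. By uniqueness, the lifespan is thus the same for all large $l$. The solution is smooth in $r$, and by the equation it is also smooth in $u$. For this smooth solution \eqref{galerkin} can be used at every level. Level $l=0$ bounds $\|\phi\|_0$ for a time depending only on $\|\phi_0\|_0$, and the higher norms follow by induction.
\end{proof}

We now turn to small data on the complete cone. Let $d=\cN(\phi_0)$. Let $\Delta$ be either the strip $[0,T]\times[0,\infty)$ or the truncated region $\{0\leq u\leq T,\ 0\leq r\leq\rho-u\}$ with $T\leq1$ and $\rho\geq10$. Write $\cN(u)$ for \eqref{N} computed on the part of the cone that lies in $\Delta$. We consider solutions on $\Delta$ with
\begin{equation}\label{boot}
d\leq\delta,\qquad x:=\sup_{u\leq T}\cN(u)\leq\delta,
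\end{equation}
where $\delta$ is a small constant. From now on $C$ depends only on $D$ and $U$. We take $P=\pr^{k+1}\phi$, and $\|\cdot\|_0$ refers to the interval $[0,4]$. The lower order terms are measured by
\begin{gather*}
\lambda=\frac{|\psi|}r+\sum_{i=1}^kr^a|\pr^i\phi|,\\
\cL(u)=\sup_{r\leq4}\sum_{i=0}^k|r^i\pr^i\phi|+\|\lambda\|_{L^2(r\geq1)}+m\|\psi\|_{L^2(r\geq1)},\qquad\bar\cL=\sup_{u\leq T}\cL(u).
\end{gather*}
For $r\geq1$, Leibniz's rule gives
\begin{equation}\label{leibniz}
|Z-r^aP|+\sum_{i=1}^k|\pr^i\psi|\leq C\lambda .
\end{equation}

\begin{lemma}\label{basic}
Assume \eqref{boot}, and put $\Gamma(\phi)=\big|\int_0^\phi\sqrt{U(s)}\dd s\big|$. Then, for every $\theta>0$,
\begin{gather}
\|\phi\|_0+\cL+\|Z\|_{L^2(r\geq1)}+\sup_{r\geq1}(\lambda+m|\psi|)\leq C\cN,\label{b1}\\
1\leq g\leq1+C\delta^2,\qquad0\leq\mu\leq C\delta^2\min\{r^{2/3},r^{1-n}\},\label{b2}\\
\int r^n(\phi_r^2+U)\dd r+\sup_{r\geq1}\big(r^{n-1}\phi^2+r^n\Gamma(\phi)\big)\leq Cd^2,\label{b3}\\
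\bar\cL\leq\theta x+C_\theta d.\label{b4}
\end{gather}
\end{lemma}

\begin{proof}
The bound $\|\phi\|_0\leq C\cN$ follows from \eqref{N}. By \eqref{embed},
\begin{equation}\label{center}
|\phi|\leq C\cN,\qquad|r^i\pr^i\phi|\leq C\cN r^{1/3}\qquad(r\leq4,\ 1\leq i\leq k).
\end{equation}
Thus $\phi$ is small everywhere, and $U(\phi)\geq m^2\phi^2/4\geq0$. Hardy's inequality bounds $\|\psi/r\|^2_{L^2(r\geq1)}$ by $C(\int r^n\phi_r^2\dd r+\sup_{r\geq1}r^{n-1}\phi^2)$. The rest of \eqref{b1} follows from the interpolation and Sobolev inequalities on unit intervals, where $r^a$ is comparable to a constant.

The second form of \eqref{Mr} gives $0\leq M\leq\int_0^rs^n(\frac12\phi_s^2+U)\dd s$. Together with \eqref{g} and \eqref{center}, this proves \eqref{b2}. In particular $\mu\leq\frac12$ and $\frac12\leq\gt\leq2$.

The incoming ray through a point $(u,r)\in\Delta$ therefore stays in $\Delta$ toward the past and meets $u=0$ at some $r_0\geq r$. Integrating \eqref{DM} along it gives
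\[
M(u,r)+\int_{\rm ray}r^n\big[g^{-1}(\cD\phi)^2+\tfrac12\gt U\big]\dd u=M(0,r_0)\leq d^2 .
\]
By \eqref{Mr}, this bounds the integral in \eqref{b3}. Initially $|\phi_0(r_0)|\leq d\,r_0^{-(n-1)/2}$ and $\Gamma(\phi_0(r_0))\leq d^2r_0^{-n}$. By the Cauchy-Schwarz inequality along the ray,
\[
\int_{\rm ray}|\cD\phi|\dd u\leq Cd\,r^{-(n-1)/2},\qquad\int_{\rm ray}\sqrt U\,|\cD\phi|\dd u\leq Cd^2r^{-n}.
\]
This proves \eqref{b3}.

Finally, fix a small $r_1>0$. By \eqref{center}, the region $r\leq r_1$ contributes at most $Cr_1^{1/3}\cN+|\phi(r_1)|$ to $\cL$. On $r\geq r_1$, interpolation between \eqref{b3} and $\int\omega P^2\dd r$ bounds every term of $\cL$ by $\frac\theta2\cN+C(\theta,r_1)d$. Choosing $r_1$ small gives \eqref{b4}.
\end{proof}

In the exterior it is better to normalize $g$ at the outer end of each cone. Let $g_*(u)$ be the value of $g$ there, or its limit as $r\to\infty$ in the case of the strip. The limit is uniform in $u$, so $g_*$ is continuous, and $1\leq g_*\leq2$. Replace $u$ by $\int_0^ug_*$ and $(g,\gt)$ by $(g,\gt)/g_*$. The differential equations of Section \ref{sec2} keep their form, and the cones and their norms are unchanged. We call this the \emph{outer normalization}, and use it whenever we work with \eqref{psi} or \eqref{Z}. The following lemma is proved in Appendix \ref{app2}.

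\begin{lemma}\label{ext}
Assume \eqref{boot}, and put $\nu=\delta r^{-4/3}+m^2(|\phi|+|\phi_r|)$. In the outer normalization, for $r\geq1$,
\begin{gather}
|g-1|+|\gt-1|\leq C\delta^2r^{1-n},\qquad|\gt_r|+m^2|g_r|\leq C\nu,\label{e1}\\
|F|\leq Cr^{-2}\lambda+C\nu\big(|Z|+\lambda+m|\psi|\big).\label{e2}
\end{gather}
\end{lemma}

To join the two regions, fix a smooth nonincreasing $\zeta$ with $\zeta=1$ on $[0,2]$ and $\zeta=0$ for $r\geq4$, and put
\[
I(u)=\int\zeta r^{\beta_0}P^2\dd r,\qquad E(u)=\|Z\|^2_{L^2(r\geq2)}.
\]
By \eqref{leibniz} and \eqref{b3},
\begin{equation}\label{split}
\cN^2\leq C(d^2+\cL^2+I+E).
\end{equation}
Lemma \ref{damp}, \eqref{gt0} and \eqref{Rsmall} give, in the original normalization,
\begin{equation}\label{I}
\frac{\mathrm dI}{\mathrm du}+\frac I{48}\leq C\big(E+\delta^2\cN^2+\cL^2\big).
\end{equation}
We also fix an exterior cutoff. Let $\alpha_0(s)=c_0(s-1)^2(2-s)^2$ on $[1,2]$ and $\alpha_0=0$ elsewhere, with $2\int\alpha_0^2=1$. Put
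\[
\eta_0(s)=\Big(2\int_{-\infty}^s\alpha_0^2\Big)^{1/2}.
\]
Then $\eta_0\in C^2$ is nondecreasing, vanishes for $s\leq1$, equals $1$ for $s\geq2$, and satisfies $\eta_0\eta_0'=\alpha_0^2$.

\begin{theorem}\label{local}
Let $D\geq4$, assume \eqref{U}, and let $\delta$ be small. There are $\epsilon_1,\tau>0$ such that every $\phi_0\in C^\infty[0,\infty)$ with $\cN(\phi_0)\leq\epsilon_1$ has a unique solution of \eqref{main} on $[0,\tau]\times[0,\infty)$. It satisfies \eqref{boot}.
\end{theorem}

\begin{proof}
Consider a solution on a truncated region that satisfies \eqref{boot}. Multiply \eqref{Z} by $\eta_0(r)^2Z$ and integrate. The outer boundary contributes a nonpositive term, so Lemmas \ref{basic} and \ref{ext} give $\frac{\mathrm d}{\mathrm du}\int\eta_0^2Z^2\dd r\leq Cx^2$. By \eqref{I}, also $I'\leq Cx^2$. Hence \eqref{split} gives
\[
x^2\leq C(d^2+\bar\cL^2+Tx^2).
\]
By \eqref{b4}, $x\leq C_1d$ whenever $T\leq\tau$, where $C_1\geq1$ and $\tau\in(0,1]$ do not depend on $\rho$.

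Choose $\epsilon_1<\delta/C_1$. On a truncated region $\cN(u)$ is continuous and controls the norm in Lemma \ref{bounded}. That lemma and a continuity argument therefore give a solution up to $u=\tau$ with $x\leq C_1d$. By uniqueness these solutions agree for different $\rho$, and we let $\rho\to\infty$.
\end{proof}

\subsection{Global Existence}

Let $\Delta$ now be a strip of arbitrary length, and assume \eqref{boot}. We work in the outer normalization. Fix a time $u_1$ in the strip, and for $0\leq u\leq u_1$ put
\[
R=R(u)=1+\tfrac18(u_1-u),\qquad\nu_R(u)=\sup_{r\geq R(u)}\nu(u,r).
\]

\begin{lemma}\label{integrable}
We have $\int_0^{u_1}\nu_R\dd u\leq C\delta$.
\end{lemma}

\begin{proof}
If $m=0$ or $n\geq3$, then \eqref{b1} gives $\nu\leq C\delta r^{-4/3}$, and the claim follows. Let $m>0$ and $n=2$. In Appendix \ref{app3} we show that, for every $R_0\geq2$ and every time interval $J$ of length at most $8R_0$,
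\begin{equation}\label{disp}
\int_J\sup_{r\geq R_0}\big(|\psi|+|\psi_r|\big)\dd u\leq C\delta R_0^{1-1/54}.
\end{equation}
Here $|\phi|+|\phi_r|\leq2(|\psi|+|\psi_r|)/r$. Thus the times at which $2^i\leq R(u)\leq2^{i+1}$, $i\geq1$, contribute at most $C\delta\,2^{-i/54}$. The times at which $R(u)\leq2$ contribute at most $C\delta$. We sum over $i$.
\end{proof}

The next lemma is the propagation estimate for high frequencies.

\begin{lemma}\label{high}
For every $\Lambda\geq\max\{1,2m\}$,
\[
E(u_1)\leq C\big(d^2+(\Lambda^{-1}+\delta)x^2+\Lambda^2x\bar\cL\big),
\]
where $C$ does not depend on $\Lambda$, $\delta$ or $u_1$.
\end{lemma}

\begin{proof}
In this proof, norms without subscript and inner products are those of $L^2(\mathbb R,\mathrm dr)$. Extend $Z$ and $w$ by zero to $r<1$. Let $\Pi$ be the Fourier multiplier with symbol $1-s(\xi/\Lambda)$, where $s$ is smooth and even, $0\leq s\leq1$, $s=1$ on $[-1,1]$, and $s=0$ outside $[-2,2]$. Then
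\begin{equation}\label{bern}
\|\Pi f\|\leq\Lambda^{-1}\|\Pi f_r\|,\qquad\|(1-\Pi)f_r\|\leq2\Lambda\|f\|.
\end{equation}
The operator $1-\Pi$ is convolution with a Schwartz kernel at scale $\Lambda^{-1}$. For bounded Lipschitz $b$, Young's inequality gives Friedrichs' commutator bounds
\begin{equation}\label{comm}
\|[\Pi,b]f\|\leq C\Lambda^{-1}\|b'\|_\infty\|f\|,\qquad\|[\Pi,b]f_r\|\leq C\|b'\|_\infty\|f\|.
\end{equation}
Using the first of these twice, we obtain
\begin{equation}\label{garding}
\Big|\langle\Pi(b_1f),\Pi(b_2f)\rangle-\int b_1b_2(\Pi f)^2\dd r\Big|\leq\frac C\Lambda\big(\|b_1'\|_\infty\|b_2\|_\infty+\|b_1\|_\infty\|b_2'\|_\infty\big)\|f\|^2 .
\end{equation}

Put $\eta=\eta_0(r/R)$ and $\alpha=R^{-1/2}\alpha_0(r/R)$. Then
\[
\eta\eta_r=\alpha^2,\qquad2\eta_u-\eta_r=-\Big(1-\frac r{4R}\Big)\eta_r,
\]
and $1-r/(4R)\geq\frac12$ on the support of $\eta_r$. By \eqref{Z}, the function $Y=\eta Z$ solves
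\[
2Y_u=\gt Y_r+f,\qquad f=(2\eta_u-\gt\eta_r)Z-m^2g\eta w+\eta F .
\]
All terms vanish for $r<R$. We may therefore extend $g$ and $\gt$ to $r<R$ by their values at $r=R$. By \eqref{e1}, $\gt$ and $m^2g$ then have Lipschitz constant at most $C\nu_R$ on the whole line.

The function $\Pi Y$ solves the same transport equation with source $\Pi f+[\Pi,\gt]Y_r\in L^\infty_uL^2_r$. The $L^2$ identity for this equation, justified by mollification and \eqref{comm}, shows that $H=\|\Pi Y\|^2$ is absolutely continuous and
\begin{equation}\label{H}
H'\leq\langle\Pi Y,\Pi f\rangle+C\nu_Rx^2 .
\end{equation}
We estimate the three parts of $f$.

\emph{The cutoff term.} Use \eqref{garding} with $b_1=\eta$ and $b_2=2\eta_u-\eta_r$, together with $|(\gt-1)\eta_r|\leq C\delta^2R^{-2}$. This gives
\begin{equation}\label{good}
\big\langle\Pi Y,\Pi\big((2\eta_u-\gt\eta_r)Z\big)\big\rangle\leq-\frac12\int\alpha^2(\Pi Z)^2\dd r+C(\Lambda^{-1}+\delta)R^{-2}x^2 .
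\end{equation}

\emph{The mass term.} Put $v=\eta w$, so that $Y=v_r-\eta_rw$. The term equals
\[
-m^2\langle\Pi v_r,\Pi(gv)\rangle+m^2\langle\Pi(\eta_rw),\Pi(g\eta w)\rangle .
\]
Integration by parts gives
\[
-\langle\Pi v_r,\Pi(gv)\rangle=\langle\Pi v,\Pi(g_rv)\rangle+\langle\Pi v,[\Pi,g]v_r\rangle-\tfrac12\int g_r(\Pi v)^2\dd r,
\]
so the first part is at most $C\nu_Rx^2$. In the second part we may replace $g$ by $1$, with an error $CR^{-2}\cL^2$. We then use \eqref{garding} twice, \eqref{bern}, and \eqref{garding} once more:
\begin{align*}
m^2\langle\Pi(\eta_rw),\Pi(\eta w)\rangle&\leq m^2\|\Pi(\alpha w)\|^2+CR^{-2}\cL^2\\
&\leq m^2\Lambda^{-2}\|\Pi(\alpha Z+\alpha_rw)\|^2+CR^{-2}\cL^2\\
&\leq2m^2\Lambda^{-2}\int\alpha^2(\Pi Z)^2\dd r+CR^{-2}(\Lambda^{-1}x^2+\cL^2).
\end{align*}
Since $\Lambda\geq2m$, the integral is absorbed by the negative term in \eqref{good}.

\emph{The source.} By \eqref{e2} and \eqref{b1}, $\|\eta F\|\leq C(R^{-2}\cL+\nu_Rx)$.

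Since $\cL\leq Cx$, inequality \eqref{H} now becomes
\[
H'\leq CR^{-2}\big[(\Lambda^{-1}+\delta)x^2+x\bar\cL\big]+C\nu_Rx^2 .
\]
We have $H(0)\leq Cd^2$ and $\int_0^{u_1}R^{-2}\dd u\leq8$. By Lemma \ref{integrable},
\[
H(u_1)\leq C\big(d^2+(\Lambda^{-1}+\delta)x^2+x\bar\cL\big).
\]
At $u=u_1$ we have $\eta=1$ for $r\geq2$. Also $\|(1-\Pi)Y\|\leq2\Lambda\|v\|+\|\eta_rw\|\leq C\Lambda\cL$ by \eqref{bern}. Hence $E(u_1)\leq2H(u_1)+C\Lambda^2\cL^2$, which proves the lemma.
\end{proof}

\begin{lemma}\label{uniform}
There are $\delta>0$ and $C_2\geq1$, independent of $T$, such that every solution on $[0,T]\times[0,\infty)$ satisfying \eqref{boot} obeys $x\leq C_2d$.
\end{lemma}

\begin{proof}
Integrating \eqref{I} gives $\sup_uI\leq C(d^2+\sup_uE+\delta^2x^2+\bar\cL^2)$. Together with \eqref{split} and Lemma \ref{high}, this yields
\[
x^2\leq C\big(d^2+(\Lambda^{-1}+\delta)x^2+\Lambda^2x\bar\cL\big).
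\]
First choose $\Lambda$ large and $\delta$ small, so that $C(\Lambda^{-1}+\delta)\leq\frac14$. Then apply \eqref{b4} with $C\Lambda^2\theta\leq\frac14$. We obtain $x^2\leq C'(d^2+xd)$, and hence $x\leq C_2d$.
\end{proof}

We can now state the main theorem.

\begin{theorem}\label{global}
Let $D\geq4$ and let $U$ satisfy \eqref{U}. There are $\epsilon_0,C>0$, depending only on $D$ and $U$, with the following property. For every $\phi_0\in C^\infty[0,\infty)$ with $d=\cN(\phi_0)\leq\epsilon_0$, equation \eqref{main} has a unique solution
\[
\phi\in C^\infty\big([0,\infty)\times[0,\infty)\big),\qquad\phi(0,\cdot)=\phi_0 .
\]
It defines a solution of \eqref{EKG}, and for all $u,r\geq0$,
\[
\cN(\phi(u,\cdot))\leq Cd,\qquad|g-1|+|\gt-1|\leq Cd^2,\qquad0\leq\mu\leq Cd^2\min\{r^{2/3},r^{1-n}\}.
\]
\end{theorem}

\begin{proof}
Fix $\delta$ as in Lemma \ref{uniform}, take $\epsilon_1,\tau$ from Theorem \ref{local}, and put $\epsilon_0=\epsilon_1/C_2$. Theorem \ref{local} gives a solution on $[0,\tau]$ that satisfies \eqref{boot}. If such a solution exists on $[0,T]$, then $\cN(T)\leq C_2d\leq\epsilon_1$ by Lemma \ref{uniform}. Theorem \ref{local} then extends it to $[0,T+\tau]$, and \eqref{boot} still holds. By induction the solution is global, with $\cN\leq C_2d$. The metric bounds are \eqref{b2} with $\delta$ replaced by $C_2d$, and uniqueness follows from Lemma \ref{bounded}.
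\end{proof}

\begin{remark}
The uniform bounds also give existence for $U=|\phi|^{p+1}/(p+1)$ when
\[
p\geq k\qquad\text{and}\qquad p>\frac{2n+3}{2n-1}.
\]
For $m=0$ and $U\geq0$, the constants $\epsilon_0$ and $C$ depend on $U$ only through its $C^{k+1}[-1,1]$ norm and the constant in \eqref{W} below. The proofs are unchanged if $\nu=\delta r^{-4/3}$ is replaced by $\delta^\sigma r^{-1-\sigma}$, where $0<\sigma\leq\frac13$.

Fix an integer $N\geq(p+1)/2$ and consider the smooth potentials
\[
U_\varepsilon=\frac{\phi^{2N}(\phi^2+\varepsilon^2)^{(p+1)/2-N}}{p+1}\leq U .
\]
Uniformly in $\varepsilon$, they satisfy $|U_\varepsilon^{(i)}|\leq CU_\varepsilon/|\phi|^i$ for $i\leq k+1$, and $\Gamma_\varepsilon\geq C^{-1}|\phi|\sqrt{U_\varepsilon}$. Hence they are bounded in $C^{k+1}[-1,1]$, and $|U_\varepsilon''|\leq C\Gamma_\varepsilon^{2(p-1)/(p+3)}$. Since $2n(p-1)>p+3$, \eqref{b3} gives \eqref{W} for some $\sigma>0$.

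Theorem \ref{global} therefore holds uniformly in $\varepsilon$. By the Arzel\`a-Ascoli theorem and \eqref{center}, a subsequence converges to a global solution of \eqref{main} for $U$. It is $C^1$ for $r>0$ and obeys the same bounds. We do not claim uniqueness or geodesic completeness for these limits.
\end{remark}

\section{Completeness Properties of the Spacetime}\label{sec4}

Consider a solution from Theorem \ref{global}. It satisfies \eqref{boot} with $\delta=C_2\epsilon_0$, and we decrease $\epsilon_0$ if necessary. We use the original normalization.

Introduce $t=u+r$ and $y=r\vartheta\in\mathbb R^{n+1}$, where $\vartheta$ is the point on the sphere. By \eqref{g}, both $g-1$ and $\gt-1$ are $r^2$ times smooth functions of $(u,r)$. In the coordinates $(t,y)$ the metric is therefore $C^{1,1}$ across the center, and it is uniformly close to the Minkowski metric. In particular, geodesics are unique and $t$ is a time function.

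Let a future directed causal geodesic have affine parameter $s\geq0$ and angular momentum $j_0$. Let $\varkappa=1$ if it is timelike with unit speed, and $\varkappa=0$ if it is null. Where $r>0$, put
\[
Q=g\dot u\geq0,\qquad X=\dot r+\tfrac12\gt\dot u\geq0,\qquad\mathcal V=\varkappa+\frac{j_0^2}{r^2}.
\]
The normalization of the tangent vector reads $2QX=\mathcal V$. The Euler-Lagrange equation for $r$, together with \eqref{constraints}, gives
\begin{equation}\label{Q}
\dot Q=\frac{\gt_r}{2g}Q^2+\frac12r\phi_r^2\,\mathcal V-\frac{j_0^2}{r^3}.
\end{equation}
Differentiating $2QX=\mathcal V$, we get
\begin{equation}\label{X}
\dot X=\frac{(1-\mu)j_0^2}{2r^3}-\frac{\gt_r}{4g}\mathcal V-r\phi_r^2X^2 .
\end{equation}
This also holds when $Q=0$. In that case the geodesic is an outgoing radial light ray, on which $g\dot r$ is constant.

\begin{proposition}\label{ubound}
Along every future directed causal geodesic, $\dot u\leq C'(1+s)$, where $C'$ depends on the geodesic.
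\end{proposition}

\begin{proof}
The claim is clear for the central line. Any other geodesic meets the center only at isolated points. There $\dot r$ jumps from a negative to a positive value, so $Q=\dot t-\dot r$ jumps downward.

Define the bounded increasing function $h$ by $h(0)=0$ and $h'=\delta\min\{r^{-1/3},r^{-2}\}$. For small $\delta$, \eqref{constraints}, Lemma \ref{basic} and \eqref{center} give
\[
\frac{\gt_r}{2g}\leq\frac{(n-1)\mu}{2r}\leq\frac{h'}8,\qquad r\phi_r^2\leq h'+1,\qquad r^2\phi_r^2+rh'\leq1,\qquad e^h\leq2 .
\]
Moreover, $Q\dot r=\frac12\mathcal V-\frac12(1-\mu)Q^2\leq\frac12\mathcal V-\frac14Q^2$. Hence \eqref{Q} yields
\[
e^{-h}\frac{\mathrm d}{\mathrm ds}\big(e^hQ\big)\leq-\frac{h'}8Q^2+\frac12\big(r\phi_r^2+h'\big)\mathcal V-\frac{j_0^2}{r^3}\leq-\frac{h'}8Q^2+h'+\frac12 .
\]
So $\frac{\mathrm d}{\mathrm ds}(e^hQ)\leq1$ whenever $Q^2\geq8$. Since $\dot u\leq Q$, the claim follows.
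\end{proof}

\begin{theorem}\label{complete}
For sufficiently small $\epsilon_0$, the spacetime of Theorem \ref{global} is future causally geodesically complete. Moreover, every line $r=r_0\geq0$ has infinite proper time toward the future.
\end{theorem}

\begin{proof}
The second statement follows from $g\gt\geq\frac12$. For the first, suppose that a future inextendible causal geodesic is defined only for $s<s_*<\infty$. By Proposition \ref{ubound}, $u$ is bounded along it.

Suppose that $t$ is unbounded. Since $t$ increases, $r=t-u\to\infty$, so $r\geq1$ for $s$ near $s_*$. There $\gt_r$ is bounded by Lemma \ref{ext}, and \eqref{X} bounds $\dot X$ from above. Then $\dot r\leq X$ is bounded above, which contradicts $r\to\infty$.

Thus $t$ is bounded and the geodesic stays in a compact set. On this set the Christoffel symbols in the coordinates $(t,y)$ are bounded, and causality gives $|\dot y|\leq C\dot t$. The geodesic equation then gives $|\ddot t|\leq C\dot t^2$, so $\log\dot t$ is a Lipschitz function of $t$. The tangent vector is therefore bounded, and the geodesic extends beyond $s_*$. This is a contradiction.
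\end{proof}

\section{Appendix}

\subsection{Estimate for (\ref{tame})}\label{app1}

We prove Lemma \ref{source}. By \eqref{embed}, $|\phi|\leq C\|\phi\|_0$ and $|\phi_r|\leq C\|\phi\|_0r^{-2/3}$. Inserting these in \eqref{constraints}, \eqref{g} and \eqref{main} gives \eqref{gt0} and the bound for $\cF$. By \eqref{gt0}, the terms $r\gt_rP$ and $(\gt-1)P$ in \eqref{R} have norm at most $C\|\phi\|_0\|\phi\|_l$ in $L^2(r^{\beta_l-1})$. The operator $1-cA_c$ is bounded on this space.

It remains to estimate $\pr^j(rgU')$ and the products
\[
\pr^i\gt\ \pr^{j+1-i}\phi,\qquad r\pr^{i+1}\gt\ \pr^{j+1-i}\phi,\qquad1\leq i\leq j .
\]
Put $b_i=\pr^i[(n-1)g-2r^2gU]$. By \eqref{A},
\[
\pr^i\gt=A_{n-1+i}b_i,\qquad r\pr^{i+1}\gt=b_i-(n-1+i)A_{n-1+i}b_i .
\]
The operator $A_{n-1+i}$ preserves any bound $Cr^{-e}$ with $e\leq i$. All bounds used below for the factors of $b_i$ are of this kind, so we may ignore the averaging.

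Using $g_r=r\phi_r^2g$, we expand each remaining term into monomials
\[
\Phi(g,\phi)\,r^b\,\pr^{i_1}\phi\cdots\pr^{i_q}\phi,\qquad i_1\geq\dots\geq i_q\geq1,\quad b\geq0,
\]
with $\Phi$ smooth. Each differentiation raises $\sum i_s-b$ by one. It raises $\sum(i_s-1)$ by at most one, and the first differentiation of $g$, $r^2gU$ or $rgU'$ does not raise it. Hence $\sum(i_s-1)\leq j-1$, and there are two types of monomial:
\[
\text{(I)}\quad q\geq3,\ \ \textstyle\sum i_s-b=j+1;\qquad\qquad\text{(II)}\quad\sum i_s-b=j-1 .
\]
In particular $i_1\leq j$, and $i_2\leq j-1$ when $l\geq1$.

Put $l'=\max(l-1,0)$. Apply \eqref{embed} at level $l$ to the first factor and at level $l'$ to the others. The monomial is then bounded by $C(1+\|\phi\|_l)r^{-e}$, where
\[
e=(i_1-\sigma_l)_++\sum_{s\geq2}(i_s-\sigma_{l'})_+-b .
\]
It lies in $L^2(r^{\beta_l-1})$ provided that $e<\beta_l/2=j+\frac12-\sigma_l$. If $q=0$, then $e\leq0$. Otherwise there are two cases.
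\begin{enumerate}
\item Suppose that $i_1>\sigma_l$. Since $(i_s-\sigma_{l'})_+\leq i_s-\frac13$, we get $e\leq j+\frac13-\sigma_l$ for type (I) and $e\leq j-1-\sigma_l$ for type (II).
\item Suppose that $i_1<\sigma_l$. Then $(i_s-\sigma_{l'})_+\leq\frac12\leq i_s/2$ for $s\geq2$, so $e\leq j/2<\beta_l/2$.
\end{enumerate}
This proves the bound for $\cR$. The same terms, together with $\gt P$, make up
\[
\pr^j\cF=(1+aA_c)\pr^j(\gt\phi_r)-A_c\pr^j(rgU').
\]
Since $A_c$ is also bounded on $L^2(r^{\beta_l})$, \eqref{tame} follows.

For $l=0$ every factor is estimated linearly by $\|\phi\|_0$, and $g$ is Lipschitz in $\phi$ with values in $L^\infty$. Taking differences one factor at a time gives the Lipschitz bounds. Finally, $U(0)=U'(0)=0$. So every term other than $\pr^k(rgU')$ is at least quadratic in $\|\phi\|_0$, while
\[
|\pr^k(rgU')|\leq Cr^{1-k}\sum_{i=0}^k|r^i\pr^i\phi| .
\]
This proves \eqref{Rsmall}.

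\subsection{Estimate for (\ref{e2})}\label{app2}

We prove Lemma \ref{ext}. Let $r\geq1$. By Lemma \ref{basic}, $|\pr^i\phi|\leq C\delta r^{-a}$ for $1\leq i\leq k$, and $|\phi|\leq C\delta r^{-(n-1)/2}$. If $m>0$, we also have $|\phi|\leq C\delta r^{-a}$.

\begin{enumerate}
\item \emph{The potential.} We claim that
\begin{equation}\label{W}
\nu_0:=\sup_{|s|\leq|\phi|}|W''(s)|\leq C\nu .
\end{equation}
If $m>0$, this follows from $W''(0)=0$. If $m=0$, then \eqref{U} forces $U'''(0)=0$, so $\nu_0\leq C\phi^2$. This suffices for $n\geq3$. For $n=2$ and $U^{(4)}(0)=0$, we have $\nu_0\leq C|\phi|^3\leq C\delta^3r^{-3/2}$. For $n=2$ and $U^{(4)}(0)>0$, \eqref{b3} gives $|\phi|^3\leq C\Gamma(\phi)\leq C\delta^2r^{-2}$, so $\nu_0\leq C\delta^{4/3}r^{-4/3}$.

\item \emph{The function $g$.} In the outer normalization, $-\log g$ is the integral of $s\phi_s^2$ from $r$ to the end of the cone, which is at most $C\delta^2r^{1-n}$. With \eqref{b2}, this gives the first bound in \eqref{e1}. Differentiating $g_r=r\phi_r^2g$ gives $|\pr^ig|\leq C\delta^2r^{1-n}$ for $1\leq i\leq k$. Hence
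\begin{equation}\label{dg}
m^2|\pr^ig|\leq C\nu,\qquad1\leq i\leq k .
\end{equation}
For $n\geq3$ this is immediate. For $n=2$ we have $k=1$ and $|g_r|\leq C\delta|\phi_r|$.

\item \emph{The function $\gt$.} For $0\leq i\leq k$, the terms of $\pr^i(rgU)$ are bounded by $Cr|U^{(q)}(\phi)|(\delta r^{-a})^q$ with $q\leq k$. The terms with $q\leq1$ are at most
\[
C(m^2+\nu_0)\,r|\phi|\big(|\phi|+\delta r^{-a}\big)\leq C\nu .
\]
Terms with $q\geq2$ occur only for $n\geq3$, and they are at most $C\delta^2r^{1-n}\leq C\nu$. Now \eqref{constraints} reads $\gt_r=(n-1)(g-\gt)/r-2rgU$. By induction,
\begin{equation}\label{dgt}
|\pr^i\gt|\leq C\nu,\qquad1\leq i\leq k+1 .
\end{equation}
This completes the proof of \eqref{e1}.

\item \emph{The source $F$.} By \eqref{leibniz}, \eqref{dg} and \eqref{dgt}, the two commutators in \eqref{Z} are bounded by $C\nu(|Z|+\lambda+m|\psi|)$. Since $k\geq1$ and $|\psi|\leq r\lambda$, the same bounds give
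\[
|\pr^k(r^{-2}\gt\psi)|+|\pr^k(r^{-1}\gt_r\psi)|\leq C(r^{-2}+\nu)\lambda .
\]
In $\pr^k(gr^aW'(\phi))$, the term containing $W'$ is at most $Cr^{a-1}\nu_0|\phi|\leq C\nu\lambda$. The terms containing $W''$ are at most $C\nu_0\lambda$. Higher derivatives of $W$ occur only for $n\geq3$. They multiply at least two derivatives of $\phi$, so those terms are at most $C\delta r^{-a}\lambda\leq C\nu\lambda$. This proves \eqref{e2}.
\end{enumerate}

\subsection{Estimate for (\ref{disp})}\label{app3}

Here $n=2$ and $m>0$, so $\|\psi\|_{H^2(r\geq1)}\leq C\delta$ by \eqref{b1}. Put $G_0=G+m^2(g-1)\psi$. By \eqref{e1} and $|W'|\leq C\phi^2$, we have $|G_0|\leq C|\psi|/r$.

Let $\chi=\eta_0(2r/R_0)$ and $z=\chi\psi_r$, regarded as a function on $\mathbb R$. Then $\|z\|_{H^1}\leq C\delta$, and \eqref{psi} gives
\[
2z_u=z_r-m^2\chi\psi+\pr\big((\gt-1)z\big)-\chi'\gt\psi_r-\chi G_0,\qquad\pr(\chi\psi)=z+\chi'\psi .
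\]
Let $B$ be the Fourier projection onto $N^{-1}\leq|\xi|\leq N$, where $N=R_0^{1/9}$. On its range, $\pr$ and $\pr^{-1}$ have norm at most $N$. Therefore $f=Bz$ solves
\[
2f_u=f_r-m^2\pr^{-1}f+h,\qquad\|h\|_{L^2}\leq C\delta N/R_0 .
\]

The free flow $S(u)$ of this equation is unitary, with symbol $\exp\big(\frac{iu}2(\xi+m^2/\xi)\big)$. On each half of the frequency band, the second derivative of $\frac12(\xi+m^2/\xi)$ is at least $m^2N^{-3}$ in absolute value. Van der Corput's lemma then bounds the kernel of $S(u)B$ by $CN^{3/2}|u|^{-1/2}$. The $TT^*$ argument and the Hardy-Littlewood-Sobolev inequality give, as in \cite{KPV},
\[
\|S(u)Bf_0\|_{L^4_uL^\infty_r}\leq CN^{3/4}\|f_0\|_{L^2}.
\]
Since $|J|\leq8R_0$, Duhamel's formula yields $\|f\|_{L^4(J;L^\infty)}\leq C\delta N^{7/4}$.

By the Cauchy-Schwarz inequality in $\xi$, $\|z-Bz\|_\infty\leq CN^{-1/2}\|z\|_{H^1}$. Hence
\[
\int_J\|z\|_\infty\dd u\leq C\delta\big(N^{7/4}R_0^{3/4}+N^{-1/2}R_0\big)\leq C\delta R_0^{1-1/18}.
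\]
On $r\geq R_0$ we have $z=\psi_r$, and on this half-line
\[
\|\psi\|_\infty^3\leq C\|\psi\|_{L^2}^2\|\psi_r\|_\infty\leq C\delta^2\|z\|_\infty .
\]
H\"older's inequality in $u$ gives $\int_J\sup_{r\geq R_0}|\psi|\dd u\leq C\delta R_0^{1-1/54}$. This proves \eqref{disp}.

\section*{Data Availability}
No data were generated or analyzed for this work.

\end{document}
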